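\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathscr{G}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\jet}{\mathfrak{v}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Mass}{\mathfrak{M}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tOm}{\tilde{\Omega}}
\DeclareMathOperator{\supp}{supp}

\title[A Rescaling Proof of the Positivity of Mass]
{A Rescaling Proof of the Positivity of Mass for \\ Causal Variational Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

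\begin{document}

\begin{abstract}
A short proof is given of the inequality of Finster and Kamran for a nonlinear surface layer
integral, and thereby of the positivity of the total and the quasilocal mass. The minimizer is
compared with a single test measure, in which a region of finite volume is rescaled by a constant
factor. The inequality is found to be strict whenever the two volumes differ, and the
assumption of infinite total volume is removed. An example clarifies which notion of asymptotic
flatness is needed for passing to the total mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{secintro}
\emph{Causal variational principles}~\cite{continuum} are the abstract form of the action
principle which governs \emph{causal fermion systems} (see the textbook~\cite{intro}).
The unknown is a measure~$\mu$ on a manifold~$\G$, whose support~$N$ plays the role of space.
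For a given symmetric Lagrangian~$\L \geq 0$, this measure should minimize
\[ \mathcal{S}(\mu) = \int_\G d\mu(\x) \int_\G d\mu(\y)\: \L(\x,\y) \]
under variations which preserve the volume.

Finster and Platzer~\cite{pmt} defined the \emph{total mass} of a second measure~$\tmu$, with
support~$\tilde{N}$, relative to the vacuum~$\mu$. Their positivity result relies on a local
energy condition. Finster and Kamran~\cite{FK} discovered that positivity can be deduced instead
from the minimality of the vacuum. For sets~$\Omega \subset N$ and~$\tOm \subset \tilde{N}$ of
finite volumes~$V$ and~$\tilde{V}$, they consider the \emph{nonlinear surface layer integral}
\begin{equation} \label{Mintro}
\begin{split}
\Mass(\tOm, \Omega) &= 2 \int_{\tOm} d\tmu(\x) \int_{N \setminus \Omega} d\mu(\y)\: \L(\x,\y) \\
&\quad - \int_{\tOm} d\tmu(\x) \int_{\tilde{N} \setminus \tOm} d\tmu(\y)\: \L(\x,\y)
- \int_\Omega d\mu(\x) \int_{N \setminus \Omega} d\mu(\y)\: \L(\x,\y) \:.
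\end{split}
\end{equation}
Their main theorem~\cite[Theorems~3.3 and~3.5]{FK} states that, if~$\mu$ is a minimizer with
Lagrange parameter~$\s$ and~$\tmu$ satisfies the scalar Euler-Lagrange equation, then
\begin{equation} \label{main}
\Mass(\tOm, \Omega) \geq \s\, \big( \tilde{V} - V \big) \:,
\end{equation}
provided that~$\tilde{V}=V$ or~$\mu(N)=\infty$. Their positive mass theorems and the
positivity of their \emph{quasilocal mass} all rest on this inequality.

If~$\tilde{V}=V$, then~\eqref{main} says that replacing~$\Omega$ by~$\tOm$ does not lower the
action. This gluing idea is due to~\cite{FK} (see also~\cite[Section~10.4]{intro}), and we keep it.
The work lies in the case~$\tilde{V} \neq V$, when the glued measure is not admissible.
The only proof known to us, that of~\cite{FK}, \emph{dilutes} the volume difference over a
sequence of sets whose volumes tend to infinity. This produces four additional double integrals,
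three of which are estimated one by one and disappear in the limit.

Here we \emph{rescale} instead. On one region~$K \supset \Omega$ of finite volume, the glued
measure is multiplied by the constant which restores the volume. A three-line
computation, whose only estimate is that the area of~$K$ is non-negative, gives
\[ \Mass(\tOm, \Omega) - \s\, d \;\geq\; \frac{d\: ( \s\, d - 2 T)}{\mu(K)} \:,
\qquad d := \tilde{V} - V \:, \]
where~$T$ is the change, caused by the gluing, of the interaction with~$N \setminus K$.
The right side is positive as soon as~$K$ is so large that~$2|T| < \s |d|$, and this completes
the proof. There is one test measure in place of a sequence, and the correction has a sign,
so that it need not be sent to zero. As a result, the assumption~$\mu(N)=\infty$ drops out, and
the inequality is \emph{strict} for~$\tilde{V} \neq V$ (Theorem~\ref{thmmain}). For the quasilocal
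mass one may even take~$K=\Omega$, which reduces the proof to one line (Remark~\ref{remone}).

Rescaling as such is a familiar device. For measures of finite total mass, it is the classical
way of relating a constrained energy problem to the unconstrained Gauss functional; see for
example Fuglede~\cite[Section~2]{fuglede}. Finster and Langer~\cite[Section~4]{noncompact}
rescale a test measure on a subset in order to adjust its volume in their existence proof.
What we add is the observation that a local rescaling proves~\eqref{main} outright.
Theorem~\ref{thmfree} below is an analog for measures of the passage from canonical to grand
canonical ground states, in the sense of~\cite[Section~7]{suto}. Variations which change
the volume also appear in the recent paper~\cite{iso}. No result of these papers is used here.

Section~\ref{secprelim} collects the definitions. The inequality~\eqref{main} is proved in
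Section~\ref{secrescale}. From it we deduce the positive mass theorems (Section~\ref{secpmt}) and
the positivity of the quasilocal mass (Section~\ref{secquasi}). For the total mass we assume the
three linearizations at infinity which are used in the proofs of~\cite{FK}. Only two of
them are listed in the definition of asymptotic flatness given there, and Appendix~\ref{appex}
shows that the third cannot be omitted. The further topics of~\cite[Sections~8--10]{FK} and the
computations in the Schwarzschild geometry are not revisited. Statement numbers refer to the
arXiv version of~\cite{FK}.

\section{Preliminaries} \label{secprelim}
\subsection{Minimizers in the Non-Compact Setting}
We work in the setting of~\cite[Section~2.1]{FK}. Let~$\G$ be a smooth manifold, and
let~$\L : \G \times \G \rightarrow \R^+_0$ be symmetric and lower semi-continuous.
All sets and measures are Borel. We abbreviate
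\[ \la \alpha, \beta \ra := \int_\G d\alpha(\x) \int_\G d\beta(\y)\: \L(\x,\y)
\qquad \text{and} \qquad \alpha_U := \chi_U\, \alpha \:. \]
This pairing is symmetric and is non-negative on positive measures. It need not be positive
semi-definite.

Throughout, $\mu \neq 0$ is a locally finite (hence regular and $\sigma$-finite) positive measure
with support~$N$, for which~$\int \L(\cdot,\y)\, d\mu(\y)$ is bounded on~$\G$. Consequently,
\begin{equation} \label{finite}
\la |\nu|, \mu \ra < \infty \qquad \text{for every finite signed measure~$\nu$} \:.
\end{equation}
We always assume that~$\mu$ is a \emph{minimizer with respect to variations of finite volume}.
This means that, for finite signed measures~$\nu$,
\begin{equation} \label{min}
\mu + \nu \geq 0 \quad \text{and} \quad \nu(\G)=0 \qquad \Longrightarrow \qquad
2\, \la \nu, \mu \ra + \la \nu, \nu \ra \geq 0 \:.
\end{equation}
The \emph{Euler-Lagrange equation} states that, for a suitable constant~$\s$,
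\begin{equation} \label{EL}
\ell(\x) := \int_\G \L(\x,\y)\: d\mu(\y) - \s \qquad \text{vanishes for $\mu$-almost all~$\x$} \:.
\end{equation}
Indeed, let~$g$ be a bounded function with~$\int g\, d\mu=0$ which vanishes outside a set of
finite volume. Taking~$\nu = \tau g \mu$ in~\eqref{min}, the term linear in~$\tau$
gives~$\la g \mu, \mu \ra=0$, and~\eqref{EL} follows. (A pointwise version
is~\cite[Lemma~2.3]{jet}.) As in~\cite{FK}, the parameter~$\s$ is taken to be positive.

\subsection{Volumes, Areas and the Total Mass} \label{secmass}
Let~$\tmu$ be another positive measure, with support~$\tilde{N}$. Except where stated otherwise,
we assume that
\begin{equation} \label{tEL}
\tilde{\ell}(\x) := \int_\G \L(\x,\y)\: d\tmu(\y) - \s \qquad \text{vanishes on~$\tilde{N}$} \:.
\end{equation}
For a set~$\Omega \subset N$ of finite volume and a finite positive measure~$\rho \leq \tmu$, we
define volumes, areas and the nonlinear surface layer integral by
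\begin{gather*}
V := \mu(\Omega) \:, \qquad \tilde{V} := \rho(\G) \:, \qquad
A := \la \mu_\Omega, \mu_{N \setminus \Omega} \ra \:, \qquad
\tilde{A} := \la \rho, \tmu - \rho \ra \:, \\
\Mass(\rho, \Omega) := 2\, \la \rho, \mu_{N \setminus \Omega} \ra - \tilde{A} - A \:.
\end{gather*}
For~$\rho = \tmu_{\tOm}$ this is the quantity~$\Mass(\tOm, \Omega)$ in~\eqref{Mintro}.
By~\eqref{EL} and~\eqref{tEL},
\begin{equation} \label{self}
\la \mu_\Omega, \mu_\Omega \ra = \s V - A \qquad \text{and} \qquad
\la \rho, \rho \ra = \s \tilde{V} - \tilde{A} \:.
\end{equation}

The remaining definitions are needed only from Section~\ref{secpmt} on.
The two measures are \emph{asymptotically close} if both are $\sigma$-finite of infinite
volume, $\ell \in L^1(\tmu)$ and~$\tilde{\ell} \in L^1(\mu)$. In this case, adding and
subtracting~$\la \rho, \mu_\Omega \ra$ gives
\begin{equation} \label{flux}
\la \rho, \mu_{N \setminus \Omega} \ra - \la \mu_\Omega, \tmu - \rho \ra
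- \s\, \big( \tilde{V} - V \big) = \int_\G \ell\: d\rho - \int_\Omega \tilde{\ell}\: d\mu \:.
\end{equation}
The \emph{total mass} of~\cite{pmt} is the limit of the left side for~$\rho = \tmu_{\tOm}$
as~$\tOm \nearrow \tilde{N}$ and~$\Omega \nearrow N$. By dominated convergence, it equals
\begin{equation} \label{Mtot}
\Mass^{\mathrm{tot}} = \int_\G \ell\: d\tmu - \int_\G \tilde{\ell}\: d\mu \:.
\end{equation}

A \emph{jet}~$\jet=(a, \mathbf{v})$ consists of a function and a vector field along~$N$.
It acts on the first argument of the Lagrangian
by~$\nabla_{1,\jet} \L(\x,\y) = a(\x)\, \L(\x,\y) + D_{1,\mathbf{v}} \L(\x,\y)$,
and likewise on the second.

\begin{Def} \label{defflat}
The measure~$\tmu$ is {\bf asymptotically flat} if it is asymptotically close to~$\mu$, has the
form~$\tmu = F_*(f \mu)$ with~$f : N \rightarrow \R^+_0$ and~$F : N \rightarrow \G$, and can be
linearized at infinity in the following sense. There are a jet~$\jet$ and an
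exhaustion~$\Omega_n \nearrow N$ by sets of finite volume such that the
measures~$\rho_n := F_*(f \mu_{\Omega_n})$ are finite and, as~$n \rightarrow \infty$,
\begin{align}
\la \rho_n, \mu_{N \setminus \Omega_n} \ra &= A_n + J_{1,n} + o(1) \label{lin1} \\
\la \mu_{\Omega_n}, \tmu - \rho_n \ra &= A_n + J_{2,n} + o(1) \label{lin2} \\
\tilde{A}_n &= A_n + J_{1,n} + J_{2,n} + o(1) \:. \label{lin3}
\end{align}
Here the index~$n$ refers to the pair~$(\rho_n, \Omega_n)$, and
\[ J_{i,n} := \int_{\Omega_n} d\mu(\x) \int_{N \setminus \Omega_n} d\mu(\y)\:
\nabla_{i,\jet} \L(\x,\y) \:. \]
\end{Def} \noindent
The relations~\eqref{lin1} and~\eqref{lin2} are those of~\cite[Definition~2.5]{FK}.
The relation~\eqref{lin3} is not listed there. It is used in the proof of~\cite[Theorem~4.1]{FK},
when~$\tilde{A}_n$ is replaced by its linearization, and again in the proof
of~\cite[Theorem~5.8]{FK}, when the mass is identified with the limit of~$\Mass(\tOm, \Omega)$.

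\subsection{Flows and Symmetries} \label{secflow}
In~\cite[Sections~5--7]{FK} the two spaces are identified by a
flow~$(f_\tau, F_\tau)_{\tau \in [0,1]}$ of weights and mappings which starts
at~$(1, \mathrm{id})$. This flow (written there with hats) is singled out by an \emph{alignment}
condition. The form of that condition is irrelevant for us, because our proofs apply to every
flow. The \emph{local volume condition} requires that~$\partial_\tau f_\tau \geq 0$.
We use only its consequence
\begin{equation} \label{lvc}
f_1 \geq 1 \:.
\end{equation}

A \emph{symmetry} is a diffeomorphism~$\Phi$ of~$\G$ with~$\L(\Phi(\x), \Phi(\y)) = \L(\x,\y)$.
The push-forward~$\Phi_*$ is a bijection on measures which preserves positivity, the total volume
and the pairing. Hence~$\Phi_* \mu$ is again a minimizer, with the same parameter~$\s$.

\section{A Rescaling Argument for the Nonlinear Surface Layer Integral} \label{secrescale}
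For a finite signed measure~$\nu$ with~$\mu+\nu \geq 0$ we set
\[ \Nf(\nu) := 2 \int_\G \ell\: d\nu + \la \nu, \nu \ra \:, \qquad \text{where} \qquad
\int_\G \ell\: d\nu = \la \nu, \mu \ra - \s\, \nu(\G) \:. \]
Minimality~\eqref{min} means that~$\Nf(\nu) \geq 0$ if~$\nu(\G)=0$.
We now remove this constraint.

\begin{Thm} {\bf (Positivity without volume constraint)} \label{thmfree}
Let~$\Omega \subset N$ have finite volume, let~$\rho$ be any finite positive measure on~$\G$, and
set~$\nu := \rho - \mu_\Omega$. Then~$\Nf(\nu) \geq 0$, with strict inequality
if~$d := \nu(\G)$ is non-zero.
\end{Thm}
\begin{proof}
We may assume that~$d \neq 0$ and~$\la \nu, \nu \ra < \infty$. By~\eqref{finite}, there is a
set~$K$ with~$\Omega \subset K \subset N$, $0 < \mu(K) < \infty$ and
\begin{equation} \label{tail}
2\, \la |\nu|, \mu_{N \setminus K} \ra < \s\, |d| \:.
\end{equation}
Put~$t := d/\mu(K)$. The measure~$\mu_K + \nu = \mu_{K \setminus \Omega} + \rho$ is positive and
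has volume~$(1+t)\, \mu(K)$. Therefore
\begin{equation} \label{test}
\hat{\mu} := \mu_{N \setminus K} + \frac{\mu_K + \nu}{1+t} = \mu + \frac{\nu - t \mu_K}{1+t}
\end{equation}
is an admissible test measure, and~$(1+t)^2\, \Nf(\hat{\mu} - \mu) \geq 0$. Since~$\ell$ vanishes
$\mu$-almost everywhere, this inequality reads
\begin{align*}
0 &\leq 2\,(1+t) \int_\G \ell\: d\nu + \la \nu - t \mu_K,\, \nu - t \mu_K \ra \\
&= \Nf(\nu) + 2t\, \big( \la \nu, \mu \ra - \s d - \la \nu, \mu_K \ra \big)
+ t^2\, \la \mu_K, \mu_K \ra \\
&\leq \Nf(\nu) - t\, \big( \s d - 2\, \la \nu, \mu_{N \setminus K} \ra \big) \:,
\end{align*}
where the last step uses~$t^2 \la \mu_K, \mu_K \ra \leq t^2 \la \mu_K, \mu \ra = t \s d$.
(If~$1+t=0$, then~$\nu = -\mu_K = t \mu_K$, and the first line holds trivially.)
By~\eqref{tail}, the last bracket has the same sign as~$d$, and so does~$t$. Hence~$\Nf(\nu)>0$.
\end{proof}

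The inequality of Finster and Kamran is the same statement in geometric notation.

\begin{Thm} \label{thmmain}
Let~$\mu$ be a minimizer, of finite or infinite total volume, and let~$\tmu$ satisfy~\eqref{tEL}.
Then for every~$\Omega \subset N$ of finite volume and every finite positive
measure~$\rho \leq \tmu$,
\[ \Mass(\rho, \Omega) \geq \s\, \big( \tilde{V} - V \big) \:, \]
with strict inequality if~$\tilde{V} \neq V$. In particular, \eqref{main} holds for all
sets~$\Omega \subset N$ and~$\tOm \subset \tilde{N}$ of finite volume.
\end{Thm}
\begin{proof}
Multiplying out and using~\eqref{EL}, we have
\begin{equation} \label{expand}
\Nf(\rho - \mu_\Omega) = 2\, \la \rho, \mu_{N \setminus \Omega} \ra + \la \rho, \rho \ra
+ \la \mu_\Omega, \mu_\Omega \ra - 2 \s\, \rho(\G) \:.
\end{equation}
By~\eqref{self}, the right side equals~$\Mass(\rho, \Omega) - \s\, (\tilde{V} - V)$.
Now apply Theorem~\ref{thmfree}.
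\end{proof}

The assumption~\eqref{tEL} entered only through~\eqref{self}. For an arbitrary measure~$\tmu$,
we insert~$\la \rho, \rho \ra = \la \rho, \tmu \ra - \tilde{A}$ in~\eqref{expand} and obtain
\[ \Mass(\rho, \Omega) \geq 2 \s \tilde{V} - \s V - \la \rho, \tmu \ra \]
(a void statement if~$\la \rho, \tmu \ra = \infty$). This is~\cite[Proposition~3.6]{FK}, again
without a condition on the total volume.

\begin{Remark} {\bf (The effect of rescaling)}
Without the denominator~$1+t$, the right side of~\eqref{test} would have the form of the test
measures in~\cite{FK}. The denominator keeps~$\hat{\mu}$ positive although~$K$ contains~$\Omega$.
It also creates the term~$2t \la \nu, \mu \ra$, which cancels the cross
term~$-2t \la \nu, \mu_K \ra$ up to the tail~\eqref{tail}. This tail is zero if the Lagrangian has
short range and~$K$ contains all points of~$N$ which interact with~$\nu$. It is also zero
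if~$\mu(N)<\infty$ and~$K=N$. In both cases the proof gives
\[ \Mass(\rho, \Omega) \geq \s\, \big( \tilde{V} - V \big)
+ \s\: \frac{(\tilde{V} - V)^2}{\mu(K)} \:. \]
\end{Remark}

\section{The Positive Mass Theorems} \label{secpmt}
The passage from~\eqref{main} to the masses, in this section and the next, follows~\cite{FK}.
We include it in order to keep the proofs complete.

The \emph{aligned total mass}~$\Mass^{\mathrm{aligned}}$ is the limit of~$J_{1,n} - J_{2,n}$, when
the pair~$(f,F)$ in Definition~\ref{defflat} is the end point~$(f_1, F_1)$ of the aligned flow.
The \emph{equivariant aligned total mass}~$\Mass^{\mathrm{equi}}$ is the infimum of the aligned
total masses relative to~$\Phi_* \mu$. Here~$\Phi$ runs over those symmetries for which~$\tmu$ is
asymptotically flat relative to~$\Phi_* \mu$ and is reached by a flow satisfying the local volume
condition. The next theorem comprises~\cite[Theorems~4.1, 5.8 and~6.3]{FK}.

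\begin{Thm} {\bf (Positive mass theorems)} \label{thmpmt}
Let~$\mu$ be a minimizer, and let~$\tmu$ satisfy~\eqref{tEL} and be asymptotically flat in the
sense of Definition~\ref{defflat}. Then~$\Mass^{\mathrm{tot}} \geq 0$. If the local volume
condition holds, then also~$\Mass^{\mathrm{aligned}} \geq 0$ and~$\Mass^{\mathrm{equi}} \geq 0$.
\end{Thm}
\begin{proof}
For the pairs~$(\rho_n, \Omega_n)$, the right side of~\eqref{flux} tends to~\eqref{Mtot} by
dominated convergence. Using first~\eqref{lin1} and~\eqref{lin2}, and then~\eqref{lin1}
and~\eqref{lin3}, we get
\[ \Mass^{\mathrm{tot}} + \s\, \big( \tilde{V}_n - V_n \big)
= J_{1,n} - J_{2,n} + o(1) = \Mass(\rho_n, \Omega_n) + o(1) \:. \]
Thus Theorem~\ref{thmmain} yields~$\Mass^{\mathrm{tot}} \geq 0$. If~\eqref{lvc} holds,
then~$\tilde{V}_n = \int_{\Omega_n} f_1\, d\mu \geq V_n$, and the first equality
gives~$\Mass^{\mathrm{aligned}} \geq \Mass^{\mathrm{tot}} \geq 0$. The same applies to each of the
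minimizers~$\Phi_* \mu$, so that~$\Mass^{\mathrm{equi}} \geq 0$.
\end{proof}

\section{Positivity of the Quasilocal Mass} \label{secquasi}
No asymptotic assumptions are made in this section. Let~$\tOm \subset \tilde{N}$ have finite
volume. Its \emph{quasilocal mass}~\cite[Definition~7.2]{FK} is
\[ \Mass(\tOm) := \inf_{\Phi, \Omega}\, \Mass_{\tmu, \Phi_* \mu}(\tOm, \Omega) \:, \]
where the subscript indicates that~$\mu$ is replaced by~$\Phi_* \mu$ in~\eqref{Mintro}.
The infimum runs over the \emph{deformation-admissible} pairs of a symmetry~$\Phi$ and a
set~$\Omega \subset \Phi(N)$. Admissibility requires, among other things, a flow which satisfies
the local volume condition on~$\Omega$ and transports the vacuum in~$\Omega$ to~$\tOm$, so that
\begin{equation} \label{adm}
F_1(\Omega) = \tOm \qquad \text{and} \qquad
(F_1)_* \big( f_1\, (\Phi_* \mu)_\Omega \big) \leq \tmu \:.
\end{equation}
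The following statement contains~\cite[Theorem~7.3]{FK}.

\begin{Thm} {\bf (Positive quasilocal mass)} \label{thmquasi}
Let~$\mu$ be a minimizer, and let~$\tmu$ satisfy~\eqref{tEL}.
Then~$\Mass_{\tmu, \Phi_* \mu}(\tOm, \Omega) \geq 0$ for every symmetry~$\Phi$ and
every~$\Omega \subset \Phi(N)$ with~$(\Phi_* \mu)(\Omega) \leq \tmu(\tOm)$. In particular,
\[ \Mass(\tOm) \geq 0 \:. \]
\end{Thm}
\begin{proof}
The first claim follows from Theorem~\ref{thmmain} for the minimizer~$\Phi_* \mu$. It covers all
admissible pairs, because~\eqref{adm} and~\eqref{lvc} imply
that~$\tmu(\tOm) \geq \int_\Omega f_1\, d(\Phi_* \mu) \geq (\Phi_* \mu)(\Omega)$.
\end{proof}

\begin{Remark} {\bf (A direct proof)} \label{remone}
For~$0 < V \leq \tilde{V}$, the inequality~$\Mass(\rho, \Omega) \geq 0$ needed here does not
even require the choice~\eqref{tail}. It suffices to shrink~$\rho$ by the
factor~$\lambda := V/\tilde{V} \leq 1$ before gluing it in. Indeed, by~\eqref{min},
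\eqref{expand} and~\eqref{self},
\[ 0 \leq \Nf(\lambda \rho - \mu_\Omega)
= 2 \lambda\, \la \rho, \mu_{N \setminus \Omega} \ra + \lambda^2 \la \rho, \rho \ra - \s V - A
\leq \lambda\, \Mass(\rho, \Omega) \:, \]
because~$\lambda^2 \la \rho, \rho \ra \leq \lambda \la \rho, \rho \ra = \s V - \lambda \tilde{A}$
and~$A \geq \lambda A$.
\end{Remark}

\appendix
\section{Example: The Role of the Linearized Area} \label{appex}
This appendix is not used in the proofs. It shows that the total mass can be negative
if~\eqref{lin3} is deleted from Definition~\ref{defflat}, even if~\eqref{lin1} and~\eqref{lin2}
hold for all exhaustions.

Let~$\G=\R$ and~$\mu = \sum_{n \in \Z} 2^{|n|}\, \delta_n$. Choose a smooth partition of
unity~$(\phi_k)_{k \in \Z}$ with~$\supp \phi_k \subset (k-1,k+2)$
and~$\phi_k(k) = \phi_k(k+1) = \frac{1}{2}$. We set
\[ \L(\x,\y) := \sum_{k \in \Z} \frac{\phi_k(\x)\, \phi_k(\y)}{m_k}
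\qquad \text{with} \qquad m_k := \int_\R \phi_k\: d\mu \:. \]
This Lagrangian is smooth, symmetric, non-negative, bounded and of short range.
As~$\int \L(\x,\y)\, d\mu(\y) = \sum_k \phi_k(\x) = 1$, we have~$\s=1$ and~$\ell \equiv 0$.
Hence~$\Nf(\nu) = \sum_k m_k^{-1} (\int \phi_k\, d\nu)^2 \geq 0$, showing that~$\mu$ is a
minimizer.

Next, let~$F=\mathrm{id}$ and~$f(\x) = 1 - \cos(\pi \x)$. Then~$\tmu = f \mu$ is twice the
restriction of~$\mu$ to the odd integers. With the scalar jet~$\jet = (f-1, 0)$, the
relations~\eqref{lin1} and~\eqref{lin2} hold without error term for every set of finite volume.
For~$n \in \Z$,
\[ \tilde{\ell}(n) = \frac{r_{n-1} + r_n}{2} - 1 \qquad \text{with} \qquad
r_k := \frac{1}{m_k} \int_\R \phi_k\: d\tmu \:. \]
Of the two points~$k$ and~$k+1$, the one farther from the origin carries two thirds of their joint
$\mu$-volume. Thus~$r_k = 4/3$ if this outer point is odd, and~$r_k=2/3$ if it is even.
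For~$n \neq 0$ the outer points of~$\{n-1,n\}$ and~$\{n,n+1\}$ have opposite parity, whereas
for~$n=0$ both are odd. Therefore
\[ \tilde{\ell}(n) = 0 \quad \text{for~$n \neq 0$} \qquad \text{and} \qquad
\tilde{\ell}(0) = \frac{1}{3} \:. \]
Since~$0 \notin \tilde{N}$, the condition~\eqref{tEL} holds. The measures are asymptotically
close, and~\eqref{Mtot} gives
\[ \Mass^{\mathrm{tot}} = -\frac{1}{3} \:. \]
The weight~$f$ does not tend to one at infinity, so this is not a situation intended
in~\cite{FK}. The example shows only that some condition beyond~\eqref{lin1} and~\eqref{lin2},
such as~\eqref{lin3}, has to be counted among the hypotheses of the positive mass theorem.

\end{document}
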